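\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}[defn]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{Categorification of the Temperley-Lieb algebra of an arbitrary Coxeter system by bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every Coxeter system of finite rank, we realize the generalized Temperley-Lieb algebra by graded bimodules under the ordinary tensor product. The indecomposable bimodules give the Kazhdan-Lusztig basis for all finite Coxeter groups, and more generally for all star reducible ones. In type $\widetilde D_4$ this basis has a negative structure constant, so it cannot be categorified there.
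\end{abstract}

\tableofcontents

\section*{Introduction}

The aim of this paper is to categorify the Temperley-Lieb quotient $\TL(W)$ of the Hecke algebra, defined by Graham \cite{Gra} for any Coxeter system $(W,S)$.

In type $A$ there are categorifications by Khovanov \cite{Kh}, Stroppel \cite{Str} and Elias \cite{E1}. Gobet \cite{Go} realized the diagram basis by indecomposable bimodules over the ring of functions on the union of the Weyl lines. His product of two bimodules depends on their annihilators and differs from the tensor product. It leads to the loop value $1+\tau^{-2}$, in place of the value $v+v^{-1}$ coming from the Hecke algebra.

In other types one can divide Soergel's category \cite{So} by the tensor ideal generated by the bimodules attached to the longest elements of the noncommutative finite dihedral parabolic subgroups. By the theorem of Elias and Williamson \cite{EW}, the quotient categorifies $\TL(W)$ exactly when the ideal defining $\TL(W)$ is spanned by Kazhdan-Lusztig basis elements. Green and Losonczy \cite[Theorem 2.2.3 and Corollary 3.1.3]{GL3} showed that, among irreducible finite groups, this condition fails precisely in types $D$ and $E$. We know of no earlier construction that covers all Coxeter systems, or even all finite ones.

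We attach to $(W,S)$ a graded algebra $A$ and graded $A$-bimodules $B_s$, $s\in S$. They generate a category $\B$ under $\otimes_A$, shifts, sums and summands. Our results are the following.
\begin{enumerate}
\item For \emph{every} Coxeter system of finite rank, $\B$ is a rigid monoidal category that categorifies $\TL(W)$. Its indecomposable objects are indexed, up to shift, by the fully commutative elements. The algebra $A$ is finite dimensional whenever $\TL(W)$ has finite rank (Theorem \ref{thm:algebra}).
\item If $W$ is star reducible in the sense of Green \cite{Gr}, in particular if $W$ is \emph{any finite} Coxeter group, the indecomposable objects give the Kazhdan-Lusztig basis of $\TL(W)$ (Theorem \ref{thm:basis}).
\item The second result cannot be extended to all Coxeter groups, or even to all affine Weyl groups, by any construction. Indeed the Kazhdan-Lusztig basis of $\TL(\widetilde D_4)$ has a negative structure constant (Theorem \ref{thm:negative}).
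\end{enumerate}
We also obtain a counterexample to the projection property of \cite{GL2} (Remark \ref{rmq:projection}). We do not classify the remaining groups whose Kazhdan-Lusztig basis can be categorified. Unlike the ring used in \cite{Go}, our algebra $A$ is noncommutative and is built from diagrams.

The diagrams are coloured graphs as in \cite{EK,E1}, but we evaluate them by a determinant of winding numbers. As a result the analogues of the simple roots anticommute. To see why this helps, note that multiplication by $x_1+x_2+x_3$ has rank $5$ on $\R[x_1,x_2,x_3]/(x_i^2)$ and rank $4$ on the exterior algebra. The relations of $\TL(D_4)$ call for rank $4$.

Several ideas are borrowed. Anticommuting variables play a similar role in odd Khovanov homology \cite{ORS}, and a different odd analogue of Soergel bimodules is studied in \cite{KPV}. We use the sign conventions of \cite{BE}, the universal construction of \cite{BHMV}, and the link between two-coloured graphs and Jones-Wenzl idempotents from \cite{E2}. The classification of indecomposable objects follows the pattern of \cite{So}.

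\medskip
\noindent\textit{Organization of the paper}. In Section 1 we define the evaluation of a diagram and derive its local relations. In Section 2 we build a monoidal category from it, find the indecomposable objects and pass to bimodules. Section 3 identifies the Grothendieck ring and compares the resulting basis with the Kazhdan-Lusztig basis.

\section{Combinatorics of coloured graphs}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $m_{st}$ be the order of $st$. We call $s,t$ \textbf{adjacent} if $3\le m_{st}\le\infty$ and \textbf{distant} if $m_{st}=2$. Fix real numbers $a_{st}$, zero unless $s,t$ are adjacent, such that
\begin{equation}\label{eq:a}
a_{st}a_{ts}=-4\cos^2(\pi/m_{st})\qquad\text{for adjacent }s,t.
\end{equation}

Words in $S$ are written in bold. Let $W_c$ be the set of fully commutative elements, that is, those whose reduced expressions are all related by commutations of distant letters. A word is \textbf{fully commutative} if it is a reduced expression of an element of $W_c$. This happens if and only if no word obtained from it by commutations has a factor $ss$, or an alternating factor $sts\cdots$ of length $m_{st}\geq3$ (see \cite{Ste}).

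In such a word, two equal letters are therefore separated by a letter adjacent to them. A letter $s$ is a left descent exactly when some occurrence of $s$ is preceded only by letters distant from $s$. In particular, two left descents of an element of $W_c$ are never adjacent.

\subsection{Diagrams}

\begin{defn}
A \textbf{diagram} $D:\bx\to\by$ is a family of finite piecewise linear graphs $D_s\subset\R\times[0,1]$, one for each colour $s\in S$, such that $D_s\cap D_t=\emptyset$ whenever $s,t$ are adjacent. Isolated vertices are allowed. The graphs meet the boundary of the strip only in distinct univalent vertices, whose colours spell $\bx$ along the bottom and $\by$ along the top.
\end{defn}

Graphs of distant colours may cross, but a crossing does not connect them. Paths, cycles and components always refer to the disjoint union of the $D_s$. A component is \textbf{closed} if it has no boundary point. A boundary point is a \textbf{singleton} if its component has no other boundary point.

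Let $\partial:C_1\to C_0$ be the integral chain complex of $D$ relative to its bottom points, with homology $H_1$ and $H_0$. Thus $H_0$ has a basis formed by the components without bottom points. The \textbf{degree} of $D$ is
\[
|D|=\operatorname{rk}C_0-\operatorname{rk}C_1=\operatorname{rk}H_0-\operatorname{rk}H_1 .
\]
An \textbf{orientation} of $D$ is a generator of the top exterior power of $C_1\oplus C_0$. Choose chains $c_1,\dots,c_k$ whose boundaries form a basis of $\partial C_1$. The map
\begin{equation}\label{eq:orient}
\xi\longmapsto c_1\wedge\partial c_1\wedge\dots\wedge c_k\wedge\partial c_k\wedge\xi
\end{equation}
identifies the top exterior powers of $H_1\oplus H_0$ and $C_1\oplus C_0$, independently of the choices. It lets us carry orientations along subdivisions and contractions of edges, compatibly with gluing.

From now on diagrams are oriented and taken up to isotopy and subdivision. Reversing the orientation multiplies a diagram by $-1$. We compose diagrams by stacking them and tensor them by juxtaposition. In both cases the orientations are wedged in the order in which the factors are written. An identity diagram has no homology and is given the orientation $1$. Real linear combinations of diagrams then form a graded monoidal supercategory \cite{BE}, which means that
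\[
(f\otimes g)(f'\otimes g')=(-1)^{|g||f'|}ff'\otimes gg'.
\]

\subsection{The evaluation}

Let $z\in H_1$ have colour $s$, and close it up along the bottom line. Let $K$ be a component of colour $t$ without bottom points. If $s,t$ are adjacent, the winding number of $z$ is constant on $K$, and we let $\langle z,K\rangle$ be $a_{st}$ times this number. Otherwise we put $\langle z,K\rangle=0$.

\begin{defn}
If $|D|\neq0$, put $\lambda(D)=0$. If $|D|=0$, choose bases $z_1,\dots,z_r$ of $H_1$ and $K_1,\dots,K_r$ of $H_0$, and write the orientation as $\varepsilon\,z_1\wedge K_1\wedge\dots\wedge z_r\wedge K_r$ with $\varepsilon=\pm1$. Put
\[
\lambda(D)=\varepsilon\det\big(\langle z_i,K_j\rangle\big).
\]
\end{defn}

This does not depend on the bases, and we extend $\lambda$ linearly. Rows of the matrix correspond to cycles and columns to components.

\begin{lem}\label{lem:straight}
Let $\bw$ be fully commutative and let $D:\bw\to\bw$ be a diagram. One of the following holds.
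\begin{enumerate}
\item Some top point is a singleton, and $\lambda(D)=0$.
\item For each $i$, the $i$-th top point is joined to the $i$-th bottom point and to no other boundary point.
\end{enumerate}
\end{lem}
\begin{proof}
No cycle winds around a top point, so a top singleton gives a zero column.

Suppose that two top points $i<j$ are joined, with $j-i$ minimal. Between them lies a point of an adjacent colour. Its component is trapped by the path from $i$ to $j$, so this point is a singleton by minimality.

Hence, if there is no top singleton, the top points lie in distinct components and each of these has a bottom point. This gives a bijection between top and bottom points. It is the identity, since disjoint paths of one colour keep their order.
\end{proof}

In the second case we call $D$ \textbf{straight}. We then choose a path from the $i$-th bottom point to the $i$-th top point and call it the $i$-th \textbf{strand}. In a straight diagram, $H_1$ consists of ordinary cycles and the columns are indexed by the closed components. A cycle has winding number zero around any non-closed component of an adjacent colour.

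\begin{lem}\label{lem:lambda}
Let $\bw$ be a reduced expression of $w\in W_c$.
\begin{enumerate}
\item The map $\lambda$ is an algebra homomorphism on the endomorphisms of $\bw$.
\item Let $h:\bw\to\bx$ and $g:\bx\to\bw$ satisfy $\lambda(gh)\neq0$. Then some subword of $\bx$ is a reduced expression of $w$, and the first letter of $\bx$, if there is one, is a left descent of $w$.
\end{enumerate}
\end{lem}
\begin{proof}
If one of two diagrams $D,D'$ is not straight, then $D'D$ has a top singleton. If both are straight, the matrix of $D'D$ is block diagonal with the matrices of $D'$ and $D$ as blocks. It is singular unless both blocks are square. This proves (1).

For (2) we may assume that $g,h$ are diagrams, so that $gh$ is straight. Take the leftmost point at which each strand crosses the middle line. Strands of equal or adjacent colours are disjoint, so their chosen points come in the same order as in $\bw$. This gives the subword.

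The first point of the middle line is joined to infinity by a horizontal ray that meets nothing else. Its component cannot be closed, since its column would be zero. It therefore belongs to some letter of $\bw$. No strand of an equal or adjacent colour lies to its left, so this letter is a left descent.
\end{proof}

\subsection{Local relations}

Let $\Delta$ be a disc in the interior of the strip, with finitely many coloured \textbf{marked points} on its boundary. A \textbf{filling} is a family of graphs in $\Delta$, as above, which meets $\partial\Delta$ in univalent vertices at the marked points. A \textbf{context} is a similar family $C$ outside $\Delta$ which completes each filling $D$ to a diagram $C[D]:\bw\to\bw$, for some fully commutative word $\bw$. Fillings and contexts are oriented by their cells, the marked points being counted with the context.

A linear relation between fillings \textbf{holds locally} if it holds after applying $\lambda(C[-])$, for every context $C$. A filling determines a partition of the marked points into components. A \textbf{forest} is a filling with no cycles and no closed components. A \textbf{stub} is a component consisting of a short segment ending at one boundary point.

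\begin{lem}\label{lem:local}
The following statements hold locally.
\begin{enumerate}
\item Every filling $D$ is a linear combination of fillings $F\sqcup Q$ with the same partition and Euler characteristic as $D$. Here $F$ is a forest whose singletons are stubs, and $Q$ is a set of isolated vertices. If $D$ has a cycle but no closed component, then $D=0$.
\item Two forests with the same partition are equal up to sign. The sign is found by contracting their inner edges and comparing orientations.
\item The fillings of $\Delta$ span a finite dimensional space.
\item Suppose that there are exactly three marked points, all of one colour. Let $F_i$ be the forest in which the $i$-th point is a stub and the other two are joined. Then $F_1+F_2+F_3=0$ for suitable orientations.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose a forest $F\subset D$ with the same partition, whose singletons are stubs. Choose a basis $z_1,\dots,z_r$ of the cycles of $D$, and a set $Q_0$ containing one point of each closed component. For any context, the homology of $C[D]$ is that of $C[F]$ with the $z_i$ and the elements of $Q_0$ added to a basis.

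Every component of $C[F]$ has a point outside $\Delta$, so the row of $z_i$ is zero outside the columns of $Q_0$. Laplace expansion along these $r$ rows gives
\[
D=\sum_{Q_1\subset Q_0,\ \#Q_1=r}\pm\det\big(\langle z_i,p\rangle\big)_{p\in Q_1}\;F\sqcup(Q_0\setminus Q_1).
\]
The coefficients, including their signs, do not depend on $C$.

(2) Both forests contract to the same union of stars. This identifies the homology and the orientations of $C[F]$ and $C[F']$, up to a sign independent of $C$. Corresponding cycles differ by a cycle in $\Delta$. Since every component has a point outside $\Delta$, the two matrices agree.

(3) Consider a filling $F\sqcup Q$. The \emph{type} of $p\in Q$ records its colour and, for any two joined marked points of an adjacent colour, the side of the path between them on which $p$ lies. The type determines the column of $p$ in every context. To see this, push each path of a cycle through $\Delta$ onto $\partial\Delta$, away from $p$.

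As in (2), it follows that $F\sqcup Q$ is determined up to sign by its partition and the types of its isolated vertices. It vanishes if two of these types coincide. There are finitely many partitions and types, so (1) concludes.

(4) Let $Y$ be the tripod with subdivided legs, and let $e_1,e_2,e_3$ be the edges at its centre, directed outwards. Put $F_i=Y\setminus e_i$, oriented so that $o_Y=e_i\wedge o_{F_i}$. Fix $C$. We may assume that $|C[Y]|=-1$, so the matrix of $C[Y]$ has one more row than it has columns. Border it by the column $e_i^*$ that records the coefficient of $e_i$ in each cycle. We claim that the resulting determinant is $\lambda(C[F_i])$, up to a sign independent of $i$.

Suppose that $e_i$ lies on a relative cycle. Choose a basis $z_0,\dots,z_r$ of $H_1$ with $e_i^*(z_0)=1$ and $e_i^*(z_j)=0$ for $j>0$. Removing $e_i$ removes $z_0$ from the basis and from the orientation, and does not change $H_0$. The claim follows by expanding along the new column.

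Otherwise the new column is zero, and we must show that $\lambda(C[F_i])=0$. We may assume that $C[F_i]$ is straight. The two ends of $e_i$ lie in distinct components, at least one of them closed. Cycles of adjacent colours have the same winding number at both ends. So the matrix has two equal columns or a zero column, and the claim holds.

Finally $e_1^*+e_2^*+e_3^*$ vanishes on all cycles, which proves (4).
\end{proof}

By (2), we may add or delete dangling edges at will. We refer to (4) as the \textbf{three-term relation}.

\section{A monoidal category of bimodules}

\subsection{The category of diagrams}

A diagram $\bx\to\by$ can be viewed as a filling of a rectangle. The linear combinations of diagrams that vanish locally form a homogeneous two-sided tensor ideal.

\begin{defn}
Let $\T$ be obtained by dividing the category of diagrams by this ideal, and then adjoining grading shifts, finite direct sums and images of idempotents of degree zero. We write $U_{\bx}$ for the object given by a word $\bx$.
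\end{defn}

The tensor product extends to $\T$ with the Koszul sign rule \cite{BE}, and we often write it by juxtaposition. The shift is denoted by $q$, so that a morphism $X\to Y$ of degree $d$ is a morphism $q^dX\to Y$ of degree zero. We write $\Hom$ for the graded space of all morphisms and $\End^0$ for endomorphisms of degree zero. Isomorphisms and summands always refer to degree zero.

All local relations hold in $\T$, and $\lambda$ is well defined on the endomorphisms of $U_{\bw}$ when $\bw$ is fully commutative. By Lemma \ref{lem:local}(3), the spaces $\Hom(X,Y)$ are finite dimensional, so $\T$ is Krull-Schmidt. By Lemma \ref{lem:local}(2), cups and caps make $U_s$ its own dual up to a shift, so $\T$ is rigid.

\begin{prop}\label{prop:easy}
We have $U_sU_s\cong U_s\oplus qU_s$. If $s,t$ are distant, then $U_sU_t\cong U_tU_s$.
\end{prop}
\begin{proof}
The two crossings of distant colours are inverse up to sign, by Lemma \ref{lem:local}(2).

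Let $\mu:ss\to s$ and $\nu:s\to ss$ be the tripods, and let $\eta:\emptyset\to s$ and $\epsilon:s\to\emptyset$ be the stubs. The degrees of $\mu,\nu,\eta,\epsilon$ are $-1,0,1,0$. For suitable orientations, Lemma \ref{lem:local} gives
\[
\mu(\eta\otimes1)=1,\qquad(\epsilon\otimes1)\nu=1,\qquad\mu\nu=0.
\]
Hence $e=(\eta\otimes1)\mu$ and $e'=\nu(\epsilon\otimes1)$ are idempotents with images $qU_s$ and $U_s$, and $ee'=0$.

In the identity of $U_sU_s$, attach a dangling edge to the right strand and bring it close to the left strand. The three-term relation gives $1=\pm e\pm e'$. Multiplying on the left by $e$, and on the right by $e'$, shows that $1=e+e'$.
\end{proof}

\subsection{Alternating words}

Fix adjacent $s,t$ and put $m=m_{st}$. Let $[j]=\sin(j\pi/m)/\sin(\pi/m)$, with $[j]=j$ if $m=\infty$.

Let $P:sts\to s$ be the forest that joins the three points of colour $s$ and has a stub at $t$. It has degree $-1$, and we orient it by the path $\gamma$ from the right bottom point to the left one. Let $J:s\to sts$ be the same forest upside down. It has degree $1$, and we orient it by its stub $K$. We use the same letters when the colours are exchanged. Then
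\begin{equation}\label{eq:PJ}
PJ=a_{st},\qquad(P\otimes1)(1\otimes J)=-1,\qquad(1\otimes P)(J\otimes1)=1.
\end{equation}
Indeed, all three composites have orientation $\gamma\wedge K$. In the first, $\gamma$ closes up to a cycle running counterclockwise around $K$, and we apply Lemma \ref{lem:local}(1). The other two are straight forests. In them the boundary of $\gamma$ represents $-K$ and $K$ respectively, and we apply \eqref{eq:orient}.

Let $\by=y_1\cdots y_n$ be an alternating word in $s,t$. For $1<i<n$, let $P_i$ and $J_i$ be the copies of $P$ and $J$ at the positions $i-1,i,i+1$. Put $E_i=a_{y_{i-1}y_i}^{-1}J_iP_i$. By \eqref{eq:a} and \eqref{eq:PJ},
\[
E_i^2=E_i,\qquad E_iE_{i\pm1}E_i=[2]^{-2}E_i .
\]
For $|i-j|\ge2$, Lemma \ref{lem:local}(2) gives $E_iE_j=\pm E_jE_i$, and idempotents that commute up to sign commute. For the same reason $E_iJ_j=J_jE_i$ when $i\le j-2$.

Thus the elements $[2]E_i$ satisfy the relations of the classical Temperley-Lieb algebra on $n-1$ strands with loop value $[2]$. We recall the standard facts about it \cite{GHJ,We}. For $n\le m$ this algebra is semisimple. It contains a unique idempotent $f_n$, the Jones-Wenzl idempotent, which is killed on both sides by every $E_i$ and is congruent to $1$ modulo the ideal generated by the $E_i$. We have $f_1=f_2=1$ and
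\[
f_{n+1}=f_n-\frac{[2][n-1]}{[n]}f_nE_nf_n\quad(2\le n<m),
\]
\[
E_nf_nE_n=\frac{[n]}{[2][n-1]}f_{n-1}E_n\quad(2\le n\le m).
\]
The last formula gives
\begin{equation}\label{eq:ptr}
P_n(f_n\otimes1)J_n=a_{y_{n-1}y_n}\frac{[n]}{[2][n-1]}\,f_{n-1}.
\end{equation}
Let $X_{\by}$ be the image of $f_n$. The recursion and \eqref{eq:ptr} show that
\begin{equation}\label{eq:rec}
X_{y_1\cdots y_n}U_{y_{n+1}}\cong X_{y_1\cdots y_{n+1}}\oplus qX_{y_1\cdots y_{n-1}}\qquad(2\le n<m).
\end{equation}
The mirror images of \eqref{eq:ptr} and \eqref{eq:rec} hold for the same reasons.

\begin{prop}\label{prop:JW}
If $m<\infty$ and $\by$ is alternating of length $m$, then $X_{\by}=0$.
\end{prop}
\begin{proof}
In every monomial in the $E_i$, a leftmost and a rightmost path run from the bottom to the top. By Lemma \ref{lem:local}(2), we can redraw the monomial as two vertical strands, each attached by one horizontal edge to a filling of a central disc $\Delta$. This disc has $2m-2$ marked points of alternating colours.

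In this way $f_m$ gives a linear combination $\bar f$ of fillings of $\Delta$, all of Euler characteristic $m$. By Lemma \ref{lem:local}(1), we may assume that each of them has no cycles, and hence has exactly $m$ components. We must show that $\lambda(C[\bar f])=0$ for every context $C$.

\smallskip
\emph{Step 1.} Suppose that $C$ has a stub at a marked point, and joins the two neighbouring marked points by an arc passing just over the stub. Then $\lambda(C[\bar f])=0$. If the stub is at the top or the bottom, this follows from $P_if_m=0$ and $f_mJ_i=0$. If it is on the right or the left, it follows from \eqref{eq:ptr} and its mirror image, since $[m]=0$.

\smallskip
\emph{Step 2.} We reduce to contexts in which no two marked points are joined. Let $r$ be $2m-2$ minus the number of components of $C$ containing marked points, and suppose that $r>0$. A simple path of $C$ between two marked points $i,j$ bounds a disc $\Omega$ together with an arc $i,i+1,\dots,j$ of $\partial\Delta$. Choose the path so that $d=j-i$ is minimal. We argue by induction on $(r,d)$, ordered lexicographically.

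The component of $C$ at $j-1$ has a colour adjacent to that of the path, so it is trapped in $\Omega$. By minimality it contains no other marked point. Apply Lemma \ref{lem:local}(1) to a disc slightly smaller than $\Omega$. This changes neither the path nor which marked points are joined, and it lets us assume that the component at $j-1$ is a stub.

Now attach a dangling edge to the edge of $C$ at $j-2$. Lead it over the stub, and apply the three-term relation where it approaches the edge at $j$. One of the two new terms vanishes by Step 1. In the other, $j$ has become a stub, and whatever was attached to $j$ is attached to $j-2$. If $j-2$ and $j$ were already joined, as is the case when $d=2$, then $r$ has decreased. Otherwise $r$ is unchanged and $d$ has decreased.

\smallskip
\emph{Step 3.} Suppose that $r=0$. We show that $\lambda(C[D])=0$ for each filling $D$ in $\bar f$. Assume not, so that $C[D]:\bw\to\bw$ is straight. Since $r=0$, exactly $m$ components of $C[D]$ meet $\Delta$, and no simple cycle meets $\Delta$. Every cycle therefore has a constant winding number on $\Delta$.

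If two of these $m$ components had the same colour and one of them were closed, we would get two equal columns or a zero column. So a closed one is the only one of its colour. This leaves two possibilities: none of the $m$ components is closed, or one is closed and the other $m-1\ge2$ are non-closed and of a single colour.

Let $N$ be the set of positions in $\bw$ whose components meet $\Delta$. Every other strand passes to the left or to the right of $\Delta$. Let $L$ and $R$ be the corresponding sets of positions. If $i<j$ carry equal or adjacent letters, their components are disjoint. Hence $j\in L$ implies $i\in L$, and $i\in R$ implies $j\in R$.

We can therefore reorder $\bw$ by commutations so that the letters of $L$ come first, then those of $N$, then those of $R$. The letters of $N$ now form a factor. It consists either of $m$ letters from $\{s,t\}$, or of at least two equal letters. Both are impossible in a fully commutative word.
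\end{proof}

\subsection{Indecomposable objects}

Let $\bw$ be a reduced expression of $w\in W_c$. By Lemma \ref{lem:lambda}(1), in a decomposition of the identity of $U_{\bw}$ into primitive orthogonal idempotents, exactly one idempotent $e_w$ satisfies $\lambda(e_w)=1$. Let $Y_w$ be its image.

We say that $Y_w$ \textbf{occurs} in $X$ if some shift of $Y_w$ is a summand of $X$. The ring $\End^0(Y_w)$ is local and its maximal ideal is the kernel of $\lambda$. Therefore
\begin{equation}\label{eq:occurs}
Y_w\text{ occurs in }X\iff\lambda(gh)\neq0\text{ for some }h:U_{\bw}\to X,\ g:X\to U_{\bw}.
\end{equation}

\begin{prop}\label{prop:indec}
Up to isomorphism, $Y_w$ depends only on $w$. The objects $q^dY_w$, for $d\in\Z$ and $w\in W_c$, are pairwise non-isomorphic, and every indecomposable object of $\T$ is isomorphic to one of them. Moreover, $U_{\bw}$ is the direct sum of $Y_w$ and of shifts of objects $Y_z$ with $\ell(z)<\ell(w)$.
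\end{prop}
\begin{proof}
By Lemma \ref{lem:local}(1) and (2), a straight diagram of degree zero is a multiple of the identity. Any other diagram $\bw\to\bw$ has a top singleton. It is then a combination of diagrams with a stub at the top, and these factor through shorter words.

So every element of $\End^0(U_{\bw})$ killed by $\lambda$ factors through a sum of shifts of shorter words. Hence all the indecomposable summands of $U_{\bw}$ other than $Y_w$ are summands of shifts of shorter words. This is not true of $Y_w$, by \eqref{eq:occurs} and Lemma \ref{lem:lambda}(2). Since the isomorphism class of $U_{\bw}$ depends only on $w$, so does that of $Y_w$.

If $\bx$ is not fully commutative, the identity of $U_{\bx}$ also factors through a sum of shifts of shorter words. This follows from Proposition \ref{prop:easy}, and from Proposition \ref{prop:JW}, which puts the identity of an alternating word of length $m$ in the ideal generated by the $E_i$. Induction on length now shows that our list is complete, and proves the last assertion.

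Suppose that $Y_w\cong q^dY_z$. Lemma \ref{lem:lambda}(2) gives $w=z$. Then $d=0$, because $\Hom(Y_w,Y_w)$ is nonzero and finite dimensional.
\end{proof}

\begin{lem}\label{lem:descent}
Let $x,z\in W_c$.
\begin{enumerate}
\item If $Y_z$ occurs in $U_{\bx}$, then some subword of $\bx$ is a reduced expression of $z$. If $Y_z$ occurs in $U_sX$ for some object $X$, then $sz<z$.
\item If $sx<x$, then $U_sY_x\cong Y_x\oplus qY_x$.
\item If $x$ is a product of pairwise distant generators, with reduced expression $\bx$, then $Y_x=U_{\bx}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from \eqref{eq:occurs} and Lemma \ref{lem:lambda}(2).

For (2), choose a reduced expression $\bx$ of $x$ beginning with $s$. Then $U_sU_{\bx}\cong U_{\bx}\oplus qU_{\bx}$. By (1) and induction on length, the summands of $U_{\bx}$ other than $Y_x$ have the asserted property. We cancel them from both sides.

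In (3), any letter of $\bx$ can be moved to the front. So if $Y_z$ occurs in $U_{\bx}$, every letter of $\bx$ is a left descent of $z$, and $\ell(z)\ge\ell(x)$.
\end{proof}

\subsection{Bimodules}

We enlarge the morphism spaces of $\T$ by setting
\[
\Hom^+(X,Y)=\Hom(X,Y)\oplus\bigoplus_{s\in S}\Hom(U_sX,Y).
\]
Composition is defined by
\[
\big(g_0,(g_s)_s\big)\circ\big(f_0,(f_s)_s\big)=\big(g_0f_0,\ (g_0f_s+g_s(1_s\otimes f_0))_s\big).
\]
This is a square-zero extension of $\T$, on which $\T$ still acts by tensoring on the right. Fix a reduced expression of each element of $W_c$, and put
\[
A=\bigoplus_{x,y\in W_c}\Hom^+(U_{\bx},U_{\by}),\qquad M(X)=\bigoplus_{x,y\in W_c}\Hom^+(U_{\bx},U_{\by}X).
\]
Then $A$ is a graded algebra with local units. If $W_c$ is finite, it is unital and finite dimensional. The space $M(X)$ is a graded $A$-bimodule under $a\cdot\xi\cdot a'=(a\otimes1_X)\circ\xi\circ a'$. A morphism $f:X\to X'$ acts on it by composition with $1\otimes f$.

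As usual under the Koszul sign rule, the shift $q$ of a bimodule raises degrees by one and multiplies the left action of $a$ by $(-1)^{|a|}$. With this convention $M(qX)\cong qM(X)$.

\begin{prop}\label{prop:bimod}
The functor $M$ is monoidal for the ordinary tensor product $\otimes_A$. It sends indecomposable objects to bimodules with local endomorphism rings, and non-isomorphic objects to non-isomorphic bimodules.
\end{prop}
\begin{proof}
For an object $Z$ of $\T$, consider the map
\[
\Big(\bigoplus_x\Hom^+(U_{\bx},Z)\Big)\otimes_AM(X')\longrightarrow\bigoplus_x\Hom^+(U_{\bx},ZX'),\qquad\xi\otimes\xi'\mapsto(\xi\otimes1)\circ\xi'.
\]
It is bijective when $Z$ is one of the chosen words. By Proposition \ref{prop:indec}, every $Z$ is a summand of a finite sum of shifts of these, so it is always bijective. Taking $Z=U_{\by}X$ gives a natural and associative isomorphism $M(X)\otimes_AM(X')\cong M(XX')$. Also $M(U_\emptyset)=A$.

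By the same remark and Yoneda's lemma, a bimodule map $M(X)\to M(X')$ of degree zero is a natural family of elements $\phi_Z\in\Hom^+(ZX,ZX')$. Let $\phi^0_Z$ be the component in $\Hom(ZX,ZX')$.

Consider the element of $\Hom^+(Z,U_sZ)$ whose only nonzero component is the identity of $U_sZ$. Naturality with respect to it gives $\phi^0_{U_sZ}=1_s\otimes\phi^0_Z$. Hence $\phi^0_Z=1_Z\otimes\phi^0_{U_\emptyset}$ for all $Z$.

It follows that $\phi\mapsto\phi^0_{U_\emptyset}$ is a functorial left inverse of $M$ on morphisms, and that the composite of two elements of its kernel is zero. This proves the remaining assertions.
\end{proof}

\begin{defn}
Put $B_s=M(U_s)$ and $B_w=M(Y_w)$. Let $\B$ be the full subcategory of graded $A$-bimodules formed by the summands of finite direct sums of shifts of products $B_{s_1}\otimes_A\dots\otimes_AB_{s_k}$, $k\ge0$.
\end{defn}

\section{Realization of the Temperley-Lieb algebra}

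\subsection{The Temperley-Lieb algebra}

Put $q=v^2$ and $\delta=v+v^{-1}$. Let $H$ be the Hecke algebra of $W$ over $\Z[v^{\pm1}]$, with standard basis $T_w$, and put $\widetilde T_w=v^{-\ell(w)}T_w$. The Kazhdan-Lusztig element $C'_w$ is the unique bar-invariant element of $\widetilde T_w+\sum_xv^{-1}\Z[v^{-1}]\widetilde T_x$ \cite{KL}.

The algebra $\TL(W)$ is the quotient of $H$ by the ideal generated by the elements $\sum_{x\in\langle s,t\rangle}T_x$, for $3\le m_{st}<\infty$. Write $\theta:H\to\TL(W)$ for the quotient map, and put $b_s=\theta(C'_s)$. For alternating words in two adjacent letters, define
\[
p_{y_1}=b_{y_1},\qquad p_{y_1y_2}=b_{y_1}b_{y_2},\qquad p_{y_1\cdots y_{n+1}}=p_{y_1\cdots y_n}b_{y_{n+1}}-p_{y_1\cdots y_{n-1}}.
\]
Then $\TL(W)$ is presented by the generators $b_s$ and the relations
\begin{equation}\label{eq:TL}
b_s^2=\delta b_s,\qquad b_sb_t=b_tb_s\ \ (m_{st}=2),\qquad p_{\by}=0,
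\end{equation}
where $\by$ runs over the alternating words of length $m_{st}$ with $3\le m_{st}<\infty$. The monomials $b_w=b_{s_1}\cdots b_{s_k}$, taken along reduced expressions of the elements $w\in W_c$, form a basis. For both facts see \cite[Propositions 2.4 and 2.6]{Gr}.

The elements $v^{\ell(w)}b_w$ span the usual $\Z[q^{\pm1}]$-form $\TL_q(W)$, from which $\TL(W)$ is obtained by adjoining $v$.

\begin{defn}
The \textbf{Kazhdan-Lusztig basis} of $\TL(W)$ is $\{\theta(C'_w)\}_{w\in W_c}$.
\end{defn}

It is indeed a basis \cite[Lemma 2.2.1]{GL3}. There is also an intrinsic \textbf{canonical basis} \cite[Theorem 2.3]{GL1}. Put $\tilde t_w=\theta(\widetilde T_w)$, and let $\mathcal L$ be the $\Z[v^{-1}]$-span of the $\tilde t_w$ with $w\in W_c$. The canonical basis element $c_w$ is the unique bar-invariant element of $\tilde t_w+v^{-1}\mathcal L$.

\subsection{Categorification of the algebra}

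\begin{thm}[\textbf{Categorification of the Temperley-Lieb algebra}]\label{thm:algebra}
Let $(W,S)$ be any Coxeter system of finite rank. Then $(\B,\otimes_A)$ is a rigid monoidal Krull-Schmidt category. The bimodules $q^dB_w$, for $d\in\Z$ and $w\in W_c$, form a complete list of pairwise non-isomorphic indecomposable objects. There is an isomorphism of $\Z[q^{\pm1}]$-algebras
\[
\mathcal E:\TL_q(W)\overset{\sim}{\longrightarrow}\langle\B\rangle,\qquad\mathcal E(vb_s)=[B_s],
\]
where $\langle\B\rangle$ is the split Grothendieck ring. If $W_c$ is finite, then $A$ is finite dimensional.
\end{thm}
\begin{proof}
By Propositions \ref{prop:indec} and \ref{prop:bimod} and the Krull-Schmidt theorem, every object of $\B$ is a finite sum of bimodules $q^dB_w$. This gives the first two assertions, and shows that $M$ induces a ring isomorphism $\langle\T\rangle\cong\langle\B\rangle$.

Adjoin $v$ to $\langle\T\rangle$, and consider the elements $v^{-1}[U_s]$. They satisfy the first two relations of \eqref{eq:TL} by Proposition \ref{prop:easy}. By \eqref{eq:rec}, substituting them into $p_{\by}$ gives $v^{-n}[X_{\by}]$ when $\by$ has length $n\le m_{st}$. So they satisfy the last relation by Proposition \ref{prop:JW}.

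The resulting homomorphism sends $v^{\ell(w)}b_w$ to $[U_{\bw}]$. By Proposition \ref{prop:indec}, these classes are related to the basis $[Y_w]$ by a unitriangular matrix. Hence a basis is sent to a basis.
\end{proof}

\subsection{Star operations}

Fix adjacent $s,t$ and put $m=m_{st}$. Every $z\in W$ is uniquely a reduced product $yu$, where $y\in\langle s,t\rangle$ and neither $s$ nor $t$ is a left descent of $u$. Put $\rho(z)=\ell(u)$. By Lemma \ref{lem:descent}(1), for any word $\bx$ and any word $\by$ in $s,t$,
\begin{equation}\label{eq:rho}
Y_z\text{ occurs in }U_{\by}U_{\bx}\ \Longrightarrow\ \rho(z)\le\text{length of }\bx.
\end{equation}

\begin{lem}\label{lem:coset}
Let $\by$ be an alternating word in $s,t$ of length $n$, with $1\le n\le m$. Let $\bu$ be a fully commutative word having neither $s$ nor $t$ as a left descent. Let $I\subset\End^0(U_{\by\bu})$ be the span of the diagrams in which some top point of $\bu$ is a singleton. Then $I$ is a two-sided ideal, and the quotient by $I$ is generated by the $E_i\otimes1$. In particular this quotient is semisimple.
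\end{lem}
\begin{proof}
Every occurrence of $s$ or $t$ in $\bu$ is preceded in $\bu$ by a letter adjacent to it. Let $D$ be a diagram of degree zero in which no top point of $\bu$ is a singleton.

Suppose that a top point $j$ of $\bu$ is joined to a top point $i<j$, with $j-i$ minimal among such pairs. Between them lies a point of $\bu$ of an adjacent colour. Its component is trapped and it is not a singleton, which contradicts minimality. So the top points of $\bu$ are joined to no other top points, and each is joined to a bottom point.

Suppose that one of them is joined to a bottom point of $\by$, and take the first such. It is preceded in $\bu$ by a point of an adjacent colour. The component of that point reaches the bottom further to the left, hence in $\by$, which is a contradiction. Thus $D$ joins each top point of $\bu$ to the corresponding bottom point and to nothing else.

The remaining $2n$ boundary points carry a noncrossing partition $\pi$ with monochrome blocks. If $n=1$, then $\pi$ has at least one block, with equality only for the identity. If $n\ge2$, merge the blocks of the two leftmost points, and those of the two rightmost points. This gives a noncrossing partition of $2n-2$ points of alternating colours.

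Such a partition has at least $n$ blocks. Equality holds exactly when its two colours are Kreweras complements \cite{Kr}, that is, when the blocks are the regions of a crossingless matching with $n-1$ strands. In that case it is the partition of a monomial in the $E_i$ which is a nonzero multiple of a forest, namely the monomial of that matching (compare \cite{E2}).

Now expand $D$ by Lemma \ref{lem:local}(1). A term $F\sqcup Q$ has degree $\#\pi-n+\#Q$, and this must be zero. So $\#\pi=n$ and $Q=\emptyset$. By Lemma \ref{lem:local}(2), $D$ is a multiple of a monomial in the $E_i\otimes1$.

We have shown that $\End^0(U_{\by\bu})$ is spanned by $I$ and these monomials. The space $I$ is stable under composition on the right with anything, and on the left with $I$ and with the $E_i\otimes1$. It is therefore an ideal. The quotient is a quotient of the classical Temperley-Lieb algebra on $n-1$ strands, which is semisimple.
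\end{proof}

\begin{prop}\label{prop:star}
Suppose that $x$ and $sx$ are fully commutative and that $tx<x$. Then
\[
U_sY_x\cong\begin{cases}Y_{sx}\oplus qY_{tx}&\text{if }stx<tx,\\ Y_{sx}&\text{otherwise.}\end{cases}
\]
\end{prop}
\begin{proof}
Write $x=yu$ as above, with reduced expression $\bx=\by\bu$. We call $Y_z$ \emph{lower} if $\rho(z)<\ell(u)$. We first prove the formula modulo lower summands, and then show that there are none.

Put $e=f_n\otimes1\in\End^0(U_{\by\bu})$, where $n=\ell(y)$. We have $\lambda(e)=1$ and $\lambda(I)=0$. Lemma \ref{lem:coset} gives $e\End^0(U_{\by\bu})e\subset\R e+I$. So, when $e$ is split into primitive idempotents, one of them gives $Y_x$ and the others lie in $I$. Elements of $I$ factor through the words obtained by deleting a letter of $\bu$. By \eqref{eq:rho}, $X_{\by}U_{\bu}$ is therefore the sum of $Y_x$ and of lower summands.

The same argument applies to $sx$. It also applies to $tx$ when $n\ge2$, which is the case $stx<tx$. By \eqref{eq:rho} again, $U_s$ takes lower objects to sums of lower objects. The formula modulo lower summands now follows from the mirror image of \eqref{eq:rec} if $n\geq 2$, and from $U_sX_t=X_{st}$ if $n=1$.

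It remains to show that $\rho(z)\ge\rho(x)$ whenever $Y_z$ occurs in $U_sY_x$. By Lemma \ref{lem:descent}(1) we have $sz<z$, and hence $tz>z$. Choose a reduced expression $\bz=\by'\bu'$ adapted to $\langle s,t\rangle$. Then $t\by'$ is alternating of length at most $m$.

By Lemma \ref{lem:descent}(2), $Y_z$ also occurs in $U_sU_tY_x$. By \eqref{eq:occurs}, there are diagrams $h:\bz\to st\bx$ and $g:st\bx\to\bz$ such that
\[
D=g(1_{st}\otimes e_x)h\quad\text{satisfies}\quad\lambda(D)\ne0.
\]
With $JP$ acting on $tst$, define
\[
\psi=(1_t\otimes g)(JP\otimes e_x)(1_t\otimes h)\in\End^0(U_{t\bz}),\qquad D'=(P\otimes1)(1_s\otimes\psi)(J\otimes1).
\]
After deleting dangling edges of colour $t$, we see that $D'$ is obtained from $D$, up to sign, by two changes. The first middle strand, of colour $s$, is cut, and the first bottom point is joined to the first top point by a new arc along the left side.

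We claim that $\lambda(D')=\pm\lambda(D)$. Cut both the new arc and the first middle strand halfway up. Call the lower and upper ends $\alpha,\alpha'$ on the arc and $\beta,\beta'$ on the strand. For two of these ends, let $(\cdot\,\cdot)$ denote the result of joining them and leaving the other two dangling. Thus $D=\pm(\beta\beta')$ and $D'=\pm(\alpha\alpha')$. The three-term relation gives
\[
(\beta\beta')=\pm(\alpha\beta')\pm(\alpha\beta),\qquad(\alpha\beta')=\pm(\alpha\alpha')\pm(\alpha'\beta').
\]
The terms $(\alpha\beta)$ and $(\alpha'\beta')$ factor through the word $t\bx$. Since $tz>z$, they are killed by $\lambda$, by Lemma \ref{lem:lambda}(2). This proves the claim.

Let $I'$ be the ideal that Lemma \ref{lem:coset} attaches to $t\by'$ and $\bu'$. If $\psi$ were in $I'$, then $D'$ would be a combination of diagrams with a top singleton, and $\lambda(D')$ would vanish. So $\psi\notin I'$. The quotient by $I'$ is semisimple, so $\psi$ is not in the radical of $\End^0(U_{t\bz})$.

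But $\psi$ factors through a shift of $U_tY_x\cong Y_x\oplus qY_x$. Hence $Y_x$ occurs in $U_{t\bz}$, and \eqref{eq:rho} gives $\rho(x)\le\rho(z)$.
\end{proof}

Reflection in a vertical line replaces each $a_{st}$ by $-a_{st}$, which preserves \eqref{eq:a}. So the right-handed version of Proposition \ref{prop:star} holds as well.

\subsection{Categorification of the Kazhdan-Lusztig basis}

The group $W$ is \textbf{star reducible} if every element of $W_c$ is either a product of pairwise distant generators, or has a reduced expression beginning or ending with two adjacent generators. These groups are classified in \cite[Theorem 6.3]{Gr}. They include all groups for which $W_c$ is finite, and in particular all finite Coxeter groups. For star reducible groups one has $\theta(C'_w)=c_w$ for all $w\in W_c$ \cite[\S4]{Gr}.

\begin{thm}[\textbf{Categorification of the Kazhdan-Lusztig basis}]\label{thm:basis}
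Let $W$ be star reducible, for instance finite. Then
\[
\mathcal E\big(v^{\ell(w)}\theta(C'_w)\big)=[B_w]\qquad\text{for all }w\in W_c.
\]
\end{thm}
\begin{proof}
We use induction on $\ell(w)$. If $w$ is a product of pairwise distant generators, then $\theta(C'_w)=b_w$, and Lemma \ref{lem:descent}(3) applies.

Otherwise we may assume by symmetry that $w=sx>x$ and $tx<x$, with $s,t$ adjacent. By \cite[(2.3.a)]{KL},
\[
C'_sC'_x=C'_w+\sum_{z<x,\ sz<z}\mu(z,x)C'_z.
\]
If $tz>z$, then $\mu(z,x)$ is $1$ for $z=tx$ and $0$ otherwise \cite[(2.3.e)]{KL}.

If $tz<z$ and $sz<z$, then $m_{st}<\infty$, and both $T_s$ and $T_t$ act on $C'_z$ by $q$. So $\sum_{y\in\langle s,t\rangle}T_y$ acts on $C'_z$ by a nonzero scalar. As $\TL(W)$ is torsion free, $\theta(C'_z)=0$.

Thus $b_s\theta(C'_x)$ equals $\theta(C'_w)+\theta(C'_{tx})$ if $stx<tx$, and $\theta(C'_w)$ otherwise. After multiplication by $v^{\ell(w)}$, this is the recursion of Proposition \ref{prop:star}.
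\end{proof}

\begin{rmq}
In types $A$, $D$ and $E$ one has $c_w=b_w$ \cite[Theorem 3.6]{GL1}. So $B_{s_1}\otimes_A\dots\otimes_AB_{s_k}$ is indecomposable whenever $s_1\cdots s_k$ is a fully commutative word. In type $A$ this is the counterpart, for the ordinary tensor product, of the indecomposability theorem of \cite{Go}.
\end{rmq}

\subsection{An obstruction in affine type}

The classes of the indecomposable objects of a monoidal Krull-Schmidt category multiply with nonnegative coefficients. The next result therefore shows that some hypothesis on $W$ is needed in Theorem \ref{thm:basis}, whatever category is used. We write group elements as words in the labels of the generators.

\begin{thm}\label{thm:negative}
Let $W$ be of type $\widetilde D_4$, with central node $0$ and end nodes $1,2,3,4$. Let $w=12\,0\,34\,0\,12\in W_c$. Then
\[
\theta(C'_w)=c_w=b_w-b_{1234}-b_{12}\qquad\text{and}\qquad c_3\,c_w=-c_{123}.
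\]
Consequently, if a Coxeter group has a standard parabolic subgroup of type $\widetilde D_4$, then neither the Kazhdan-Lusztig basis nor the canonical basis of its Temperley-Lieb algebra is given by the indecomposable objects of a graded monoidal Krull-Schmidt category.
\end{thm}
\begin{proof}
Expanding with $C'_s=\widetilde T_s+v^{-1}$ gives
\[
C'_0C'_3C'_4C'_0=\widetilde T_{0340}+v^{-2}(C'_{34}+1)+\sum_zk_z\widetilde T_z .
\]
Here $k_z\in v^{-1}\Z[v^{-1}]$, and each $z\in\langle0,3,4\rangle$ in the sum involves the generator $0$. Any such element, including $0340$, is shortest in its double coset under $\langle1,2\rangle$. It sends neither of the simple roots $\alpha_1,\alpha_2$ to a simple root. Hence all products $azb$ with $a,b\in\langle1,2\rangle$ are reduced.

Multiply on both sides by $C'_{12}$. The second term becomes $v^{-2}\delta^2(C'_{1234}+C'_{12})$, and $v^{-2}\delta^2\in1+v^{-1}\Z[v^{-1}]$. The characterization of $C'_w$ now gives
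\[
C'_{12}C'_0C'_3C'_4C'_0C'_{12}=C'_w+C'_{1234}+C'_{12}.
\]
Applying $\theta$ proves the formula for $\theta(C'_w)$.

For $c_w$ we compute in $\TL(W)$, using $b_{12}b_0b_{12}=\delta b_{12}$ and the identities
\[
b_3b_4=\tilde t_{34}+v^{-1}(b_3+b_4)-v^{-2},\qquad
b_0\tilde t_{34}b_0=\tilde t_{0340}+v^{-1}(b_0\tilde t_{34}+\tilde t_{34}b_0)-v^{-2}\tilde t_{34}.
\]
Since $2v^{-1}\delta-v^{-2}\delta^2=1-v^{-4}$, we obtain
\[
b_w=b_{12}\,\tilde t_{0340}\,b_{12}+(1-v^{-4})(\tilde t_{34}+1)\,b_{12}.
\]
All the elements $a\,0340\,b$ with $a,b\in\langle1,2\rangle$ are fully commutative. So the bar-invariant element $b_w-b_{1234}-b_{12}$ lies in $\tilde t_w+v^{-1}\mathcal L$, and it equals $c_w$.

Finally $b_3b_0b_3=b_3$ gives $b_3b_w=b_{34}\,b_{12}b_0b_{12}=\delta b_{1234}$. Therefore
\[
b_3c_w=\delta b_{1234}-\delta b_{1234}-b_{123}=-b_{123}.
\]
The elements $b_3$ and $b_{123}$ belong to both bases, and both bases are compatible with standard parabolic subgroups. This proves the remaining assertions.
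\end{proof}

\begin{rmq}\label{rmq:projection}
The two bases can differ, so the projection property of \cite[Definition 1.2.1]{GL2} fails in general. Take the simply laced complete bipartite graph with parts $\{0,0'\}$ and $\{1,2,3,4\}$. Put $x=1234$ and $w=x\,0\,0'\,x\in W_c$.

As in the proof above, $C'_xC'_0C'_{0'}C'_x$ is congruent to $\widetilde T_w+v^{-2}\delta^4C'_x$ modulo the span of the $v^{-1}\Z[v^{-1}]\widetilde T_z$. In $\TL(W)$ we have $b_xb_0b_x=b_xb_{0'}b_x=\delta^3b_x$, and so
\[
b_w=b_x\tilde t_{00'}b_x+(2v^{-1}\delta^3-v^{-2}\delta^4)b_x .
\]
It follows that
\[
\theta(C'_w)=b_w-(v^2+4+v^{-2})b_x,\qquad c_w=b_w-(v^2+2+v^{-2})b_x .
\]
\end{rmq}

\begin{thebibliography}{99}

\bibitem{BHMV} C. Blanchet, N. Habegger, G. Masbaum, P. Vogel, \textsl{Topological quantum field theories derived from the Kauffman bracket}, Topology 34, 1995, 883--927.

\bibitem{BE} J. Brundan, A. Ellis, \textsl{Monoidal supercategories}, Comm. Math. Phys. 351, 2017, 1045--1089.

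\bibitem{E1} B. Elias, \textsl{A diagrammatic Temperley-Lieb categorification}, Int. J. Math. Math. Sci., 2010, article 530808.

\bibitem{E2} B. Elias, \textsl{The two-color Soergel calculus}, Compositio Math. 152, 2016, 327--398.

\bibitem{EK} B. Elias, M. Khovanov, \textsl{Diagrammatics for Soergel categories}, Int. J. Math. Math. Sci., 2010; arXiv:0902.4700.

\bibitem{EW} B. Elias, G. Williamson, \textsl{The Hodge theory of Soergel bimodules}, Ann. of Math. 180, 2014, 1089--1136.

\bibitem{Go} T. Gobet, \textsl{Categorification of the Kazhdan-Lusztig basis of the Temperley-Lieb algebra by bimodules}, arXiv:1212.2336.

\bibitem{GHJ} F. Goodman, P. de la Harpe, V. Jones, \textsl{Coxeter graphs and towers of algebras}, MSRI Publications 14, Springer, 1989.

\bibitem{Gra} J. J. Graham, \textsl{Modular representations of Hecke algebras and related algebras}, Ph.D. thesis, University of Sydney, 1995.

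\bibitem{Gr} R. M. Green, \textsl{Star reducible Coxeter groups}, Glasgow Math. J. 48, 2006, 583--609.

\bibitem{GL1} R. M. Green, J. Losonczy, \textsl{Canonical bases for Hecke algebra quotients}, Math. Res. Lett. 6, 1999, 213--222.

\bibitem{GL2} R. M. Green, J. Losonczy, \textsl{A projection property for Kazhdan-Lusztig bases}, Int. Math. Res. Not., 2000, 23--34.

\bibitem{GL3} R. M. Green, J. Losonczy, \textsl{Fully commutative Kazhdan-Lusztig cells}, Ann. Inst. Fourier 51, 2001, 1025--1045.

\bibitem{KL} D. Kazhdan, G. Lusztig, \textsl{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53, 1979, 165--184.

\bibitem{Kh} M. Khovanov, \textsl{A functor-valued invariant of tangles}, Algebr. Geom. Topol. 2, 2002, 665--741.

\bibitem{KPV} M. Khovanov, K. Putyra, P. Vaz, \textsl{Odd two-variable Soergel bimodules and Rouquier complexes}, arXiv:2205.12794.

\bibitem{Kr} G. Kreweras, \textsl{Sur les partitions non crois\'ees d'un cycle}, Discrete Math. 1, 1972, 333--350.

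\bibitem{ORS} P. Ozsv\'ath, J. Rasmussen, Z. Szab\'o, \textsl{Odd Khovanov homology}, Algebr. Geom. Topol. 13, 2013, 1465--1488.

\bibitem{So} W. Soergel, \textsl{Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu 6, 2007, 501--525.

\bibitem{Ste} J. R. Stembridge, \textsl{On the fully commutative elements of Coxeter groups}, J. Algebraic Combin. 5, 1996, 353--385.

\bibitem{Str} C. Stroppel, \textsl{Categorification of the Temperley-Lieb category, tangles, and cobordisms via projective functors}, Duke Math. J. 126, 2005, 547--596.

\bibitem{We} H. Wenzl, \textsl{On sequences of projections}, C. R. Math. Rep. Acad. Sci. Canada 9, 1987, 5--9.

\end{thebibliography}
\end{document}
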